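\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainagain}{Theorem~\ref{thm:main}}
\newtheorem*{localagain}{Proposition~\ref{prop:local}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\down}{\mathrm{D}}
\newcommand{\up}{\mathrm{U}}
\newcommand{\flip}{\mathrm{flip}}
\newcommand{\row}{\mathrm{row}}

\title{Rowmotion in slow motion, one label at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thomas and Williams proved that rowmotion is well defined on every trim lattice, and that it factors into flips taken along any linear extension of the Galois poset. We give a short proof of both statements, starting from the definition of a trim lattice. The proof rests on a local rule: a flip at $i$ can only change upward labels that are at least $i$ and downward labels that are at most $i$. The theorem then follows by watching a single label as the flips are applied. No decomposition into intervals and no structure theory of trim lattices is needed.
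\end{abstract}

\maketitle

\section{Introduction}

All posets here are finite. A \defn{labelling} of a poset assigns to each edge of its Hasse diagram an element of a second poset, so that edges with a common endpoint receive different labels. Let $\down(y)$ be the set of labels on the edges going down from $y$, and $\up(y)$ the set of labels on the edges going up from $y$. Following~\cite{TW}, we call the labelling \defn{descriptive} if the maps $\down$ and $\up$ are injective and have the same image. In that case \defn{rowmotion} is the permutation determined by
\[\up(\row(x))=\down(x).\]

The edges with a given label $i$ form a matching. The \defn{flip} at $i$ is the involution $\flip_i$ that exchanges the two ends of each such edge and fixes every other element. Rowmotion can be \defn{computed in slow motion} if
\[\row=\flip_{i_n}\circ\cdots\circ\flip_{i_2}\circ\flip_{i_1}\]
for every linear extension $i_1,i_2,\ldots,i_n$ of the poset of labels.

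\subsection{Motivation: distributive lattices}
In the lattice of order ideals of a poset $(Q,\preceq)$, label each cover by the element of $Q$ that it adds. Cameron and Fon-der-Flaass showed that rowmotion can then be computed in slow motion~\cite{CF}. One can see this by watching one element $k\in Q$. Whether $k$ can be removed from an ideal depends only on the elements $i\succeq k$, and none of these is flipped before $k$. Whether $k$ can be added depends only on the elements $i\preceq k$, and none of these is flipped after $k$. So $k$ is removable at the start if and only if the flip at $k$ removes it, if and only if it is addable at the end.

\subsection{Trim lattices}
Trim lattices, introduced by Thomas~\cite{Tho}, include the distributive lattices and the finite Cambrian lattices. The edges of a trim lattice $\LL$ carry a \defn{left modular labelling} with values in the \defn{Galois poset} $(P(\LL),\preceq)$; the definitions are in Section~\ref{sec:trim}. Our purpose is to give a simpler proof of the main theorem of Thomas and Williams.

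\begin{theorem}[{\cite[Theorem 1.3]{TW}}]\label{thm:main}
The left modular labelling of a trim lattice is descriptive, and rowmotion can be computed in slow motion.
\end{theorem}

The proof in~\cite{TW} splits $\LL$ into two intervals and runs a three-case induction twice, once for each assertion. It draws on the trimness of intervals, a weak form of semimodularity, and the theory of interpolating EL-labellings. We use none of these. Instead, we show that the argument above for distributive lattices carries over, because of the following rule.

\begin{proposition}[Local rule]\label{prop:local}
Let $y$ be an element of a trim lattice, and let $i$ and $k$ be labels.
\begin{enumerate}
\item[(i)] If $i\not\preceq k$, then $k\in\up(y)$ if and only if $k\in\up(\flip_i(y))$.
\item[(ii)] If $k\not\preceq i$, then $k\in\down(y)$ if and only if $k\in\down(\flip_i(y))$.
\end{enumerate}
\end{proposition}

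The statement of this rule is implicit in the later work of Thomas and Williams on independence posets, where it is built into the definition of a flip~\cite{TWind}. Our contribution is a direct proof of it, a few lines long, and the observation that it yields both assertions of Theorem~\ref{thm:main} at once.

\subsection{Organization}
Section~\ref{sec:trim} derives the basic facts about labels from the definitions. Section~\ref{sec:row} proves Proposition~\ref{prop:local} and Theorem~\ref{thm:main}. These two sections contain the whole proof and rely on no cited result. Section~\ref{sec:ind} recovers the independence complex from the local rule, and Section~\ref{sec:history} compares the proof with earlier work and gives an example.

\section{Trim Lattices: Irreducibles and Labellings}\label{sec:trim}

The facts in this section are known; see Section~\ref{sec:history} for attributions.

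\subsection{Extremal lattices}
An element of a lattice is \defn{join-irreducible} if it covers exactly one element, and \defn{meet-irreducible} if it is covered by exactly one element. Every element is a join of join-irreducibles and a meet of meet-irreducibles. A lattice $\LL$ whose longest chains have length $n$ is \defn{extremal} if it has exactly $n$ irreducibles of each kind.

Let $\hat0=x_0\lessdot\cdots\lessdot x_n=\hat1$ be a longest chain in an extremal lattice. For each $i\in[n]=\{1,\ldots,n\}$, some join-irreducible lies below $x_i$ but not below $x_{i-1}$. There are only $n$ join-irreducibles, so there is exactly one for each $i$; call it $j_i$. Dually, let $m_i$ be the unique meet-irreducible above $x_{i-1}$ but not above $x_i$. Writing $u$ as a join and $v$ as a meet of irreducibles, we obtain
\begin{equation}\label{eq:unique}
\begin{aligned}
u\leq x_i\text{ and }u\not\leq x_{i-1}&\implies j_i\leq u,\\
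v\geq x_{i-1}\text{ and }v\not\geq x_i&\implies v\leq m_i.
\end{aligned}
\end{equation}

We have $j_i\not\leq m_i$, since $x_{i-1}\vee j_i=x_i\not\leq m_i$. The \defn{Galois graph} $G(\LL)$ has vertex set $[n]$, with an arrow $i\to k$ whenever $i\neq k$ and $j_i\not\leq m_k$. It is acyclic, because $j_i\leq x_i\leq x_{k-1}\leq m_k$ for $i<k$. The \defn{Galois poset} $P(\LL)$ is the set $[n]$, with $k\preceq i$ when there is a directed path (possibly of length zero) from $i$ to $k$. Thus, for all $i$ and $k$,
\begin{equation}\tag{A}\label{A}
j_i\not\leq m_i,\qquad\text{and}\qquad j_i\not\leq m_k\implies k\preceq i.
\end{equation}

\subsection{Left modular chains}
An element $x$ is \defn{left modular} if $(y\vee x)\wedge z=y\vee(x\wedge z)$ whenever $y\leq z$. A lattice is \defn{trim} if it is extremal and has a maximal chain of left modular elements.

From now on $\LL$ is trim of length $n$, and $\hat0=x_0\lessdot\cdots\lessdot x_r=\hat1$ is such a chain. The \defn{left modular labelling} is
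\[\gamma(y\lessdot z):=\min\{i: y\vee(x_i\wedge z)=z\}=\min\{i: x_i\wedge z\not\leq y\}\in[r].\]

\begin{lemma}\label{lem:overlap}
We have $r=n$. If the irreducibles are indexed using this chain, then
\begin{equation}\tag{B}\label{B}
\gamma(y\lessdot z)=i\implies j_i\leq z\text{ and }y\leq m_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma(y\lessdot z)=i$, and put $u=x_i\wedge z$ and $v=y\vee x_{i-1}$. Left modularity and the minimality of $i$ give $v\wedge z=y\vee(x_{i-1}\wedge z)=y$. Since $u\leq z$ and $u\not\leq y$, we get $u\not\leq v$. Hence
\[u\not\leq x_{i-1}\qquad\text{and}\qquad v\not\geq x_i.\]
In particular $x_i=x_{i-1}\vee u$, so the condition $x_i\leq x_{i-1}\vee w$ holds for $w=z$ and fails for $w=y$. As $w$ moves up a chain, this condition can change from false to true only once. The labels on any maximal chain are therefore distinct, so $n\leq r$, and hence $r=n$. Now~\eqref{eq:unique} gives $j_i\leq u\leq z$ and $y\leq v\leq m_i$.
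\end{proof}

\subsection{Labels}
The rest of the proof uses only~\eqref{A} and~\eqref{B}. These two properties are self-dual: they are preserved if we reverse both $\leq$ and $\preceq$ and exchange each $j_i$ with $m_i$. Doing so exchanges $\down$ with $\up$.

\begin{lemma}\label{lem:label}
The label of a cover $y\lessdot z$ is the only index $i$ with $j_i\leq z$ and $y\leq m_i$. It satisfies $z=y\vee j_i$ and $y=z\wedge m_i$. Moreover, $\gamma$ is a labelling.
\end{lemma}

\begin{proof}
Let $i$ be any index with $j_i\leq z$ and $y\leq m_i$. By~\eqref{A}, $j_i\not\leq y$ and $z\not\leq m_i$, so $z=y\vee j_i$ and $y=z\wedge m_i$. If $k$ is another such index, then $y\leq m_k$ and $y\vee j_i=z\not\leq m_k$, so $j_i\not\leq m_k$ and $k\preceq i$. By symmetry, $k=i$.

An edge at an element $x$ with label $i$ must therefore go up to $x\vee j_i$ or down to $x\wedge m_i$. These cannot both occur, since~\eqref{B} would give $j_i\leq x\leq m_i$.
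\end{proof}

\begin{lemma}\label{lem:determined}
Every $x\in\LL$ satisfies $x=\bigvee_{i\in\down(x)}j_i=\bigwedge_{i\in\up(x)}m_i$. In particular, $\down$ and $\up$ are injective.
\end{lemma}

\begin{proof}
By~\eqref{B}, the join is at most $x$. If it were smaller, it would lie below some $y\lessdot x$, and the label $i$ of this cover would satisfy $j_i\leq y\leq m_i$, contrary to~\eqref{A}. The second equality is dual.
\end{proof}

\begin{remark}
The choice of chain affects only the names of the labels. Another chain pairs $j_i$ with $m_{\sigma(i)}$ for some permutation $\sigma$. Then $j_i\not\leq m_{\sigma(i)}$, so $\sigma(i)\leq i$ for all $i$, and $\sigma$ is the identity. The pairs $(j_i,m_i)$ determine the Galois poset and, by Lemma~\ref{lem:label}, the labelling.
\end{remark}

\section{Rowmotion for Trim Lattices}\label{sec:row}

\subsection{The local rule}

\begin{localagain}
Let $y\in\LL$, and let $i$ and $k$ be labels.
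\begin{enumerate}
\item[(i)] If $i\not\preceq k$, then $k\in\up(y)$ if and only if $k\in\up(\flip_i(y))$.
\item[(ii)] If $k\not\preceq i$, then $k\in\down(y)$ if and only if $k\in\down(\flip_i(y))$.
\end{enumerate}
\end{localagain}

\begin{proof}
Part (ii) is dual to part (i). We prove (i), for all $i$ and $y$, by induction on $k$ in the Galois poset. Put $y'=\flip_i(y)$. Since $\flip_i$ is an involution, it suffices to assume $k\in\up(y)$ and deduce $k\in\up(y')$.

First, $j_k\not\leq y'$. Indeed, $y\leq m_k$ by~\eqref{B}, which settles the case $y'\leq y$. If $y\lessdot y'$, then $j_k\leq y'$ would give this cover the label $k$ by Lemma~\ref{lem:label}, whereas its label is $i\neq k$.

We may therefore choose a cover $y'\lessdot w$ with $w\leq y'\vee j_k$. Let $\ell$ be its label. Since $y'\leq m_\ell$ and $w\not\leq m_\ell$, we have $j_k\not\leq m_\ell$, and so $\ell\preceq k$ by~\eqref{A}.

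Suppose that $\ell\prec k$. Then $i\not\preceq\ell$ and $k\not\preceq\ell$, so the induction hypothesis for $\ell$ applies to the flips at both $i$ and $k$:
\[\ell\in\up(y')\implies\ell\in\up(y)\implies\ell\in\up(\flip_k(y)).\]
But $\flip_k(y)=y\vee j_k$, so~\eqref{B} gives $j_k\leq m_\ell$, a contradiction. Hence $\ell=k$, and $k\in\up(y')$.
\end{proof}

\subsection{Slow motion}

\begin{mainagain}
The left modular labelling of a trim lattice is descriptive, and rowmotion can be computed in slow motion.
\end{mainagain}

\begin{proof}
Let $i_1,\ldots,i_n$ be any linear extension of $P(\LL)$, and let $\rho=\flip_{i_n}\circ\cdots\circ\flip_{i_1}$. Given $x\in\LL$, set $y_0=x$ and $y_t=\flip_{i_t}(y_{t-1})$, so that $y_n=\rho(x)$.

Fix a label $k=i_t$. Then $k\not\preceq i_s$ for $s<t$, and $i_s\not\preceq k$ for $s>t$. Therefore
\[k\in\down(y_0)\iff k\in\down(y_{t-1})\iff k\in\up(y_t)\iff k\in\up(y_n).\]
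The first equivalence follows from Proposition~\ref{prop:local}(ii), and the last from Proposition~\ref{prop:local}(i). The two middle conditions both say that the $t$th flip moves down.

Thus $\up(\rho(x))=\down(x)$ for every $x$. As $\rho$ is a bijection, $\down$ and $\up$ have the same image, and they are injective by Lemma~\ref{lem:determined}. So $\gamma$ is descriptive and $\rho=\row$.
\end{proof}

\section{The Independence Complex}\label{sec:ind}

The local rule also identifies the common image of $\down$ and $\up$. This recovers the description of the independence complex in~\cite[Section 5]{TW}, including the fact that it is a flag simplicial complex.

\begin{corollary}[{\cite[Corollary 5.6]{TW}}]
The sets $\up(y)$ for $y\in\LL$ are exactly the independent sets of $G(\LL)$.
\end{corollary}

\begin{proof}
If $i,k\in\up(y)$ and $i\to k$, then $i\not\preceq k$, so $k\in\up(y\vee j_i)$ by the local rule. This gives $j_i\leq m_k$, contradicting $i\to k$. So $\up(y)$ is independent.

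Conversely, let $S$ be independent, and put $y=\bigwedge_{i\in S}m_i$ and $T=\up(y)$. Then $T$ is also independent, and $y=\bigwedge_{i\in T}m_i$ by Lemma~\ref{lem:determined}. Suppose $S\neq T$, and let $k$ be $\preceq$-minimal in their symmetric difference; by symmetry, say $k\in S\setminus T$. Since $y\leq m_k$, we have $j_k\not\leq y$, so $k\to\ell$ for some $\ell\in T$. Minimality forces $\ell\in S$, contradicting the independence of $S$.
\end{proof}

\section{History and an Example}\label{sec:history}

\subsection{History}
Numbered references are to the arXiv versions of the papers cited.

Theorem~\ref{thm:main} was proved for distributive lattices in~\cite{CF}, for Cambrian lattices in~\cite{Wil}, and in general in~\cite{TW}. The general proof uses the decomposition $\LL=[\hat0,m_1]\sqcup[j_1,\hat1]$, in which both intervals are trim by~\cite[Theorem 1]{Tho}. The step that connects the two intervals is~\cite[Lemma 3.15]{TW}, which is essentially the case $i=1$ of Proposition~\ref{prop:local}(ii) and extends a lemma of Reading on Cambrian lattices~\cite{Rea}. It is deduced there from~\cite[Theorem 6]{Tho} and the interpolating property of~\cite{MT}. Arbitrary linear extensions are handled by comparing longest chains inside a distributive sublattice, the spine. Once the local rule is known for every $i$, there is no need to pass to intervals or to change the chain.

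The closest earlier work is~\cite{TWind}. There, flips on certain pairs of independent sets are defined by retaining the labels that Proposition~\ref{prop:local} says are retained, and completing the pair greedily~\cite[Definition 1.3]{TWind}. A separate theorem identifies each trim lattice with the resulting poset~\cite[Theorem 1.7]{TWind}, and slow motion is proved by the same recursion as in~\cite{TW}; see~\cite[Theorem 1.8]{TWind}. Defant and Williams extended the existence of a descriptive labelling to semidistrim lattices, whose definition involves a recursive splitting into intervals~\cite{DW}. We are not aware of an earlier proof of Theorem~\ref{thm:main} that avoids such a recursion.

In Section~\ref{sec:trim}, the indexing of the irreducibles and the Galois graph go back to Markowsky~\cite{Mar}. The left modular labelling and its descriptions by irreducibles are due to Liu~\cite{Liu}; see also~\cite{MT} and the short treatment by Segovia~\cite[Theorem 3.2]{Seg}. The characterization of labels in Lemmas~\ref{lem:overlap} and~\ref{lem:label} is the overlapping property of~\cite[Theorem 3.4 and Corollary 3.5]{TW}, which is taken as the definition of the labels in~\cite{DW}. Lemma~\ref{lem:determined} and its proof are from~\cite[Proposition 4.1]{TW}. Independence of the chain is~\cite[Propositions 2.7 and 3.8]{TW}, and our argument for it follows the proof in~\cite{DW} that extremal lattices are uniquely paired.

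\subsection{An example}
Figure~\ref{fig:example} shows a trim lattice from~\cite{TW} that is not semidistributive. Its Galois graph has arrows $4\to3\to2\to1$ and $4\to1$, so its Galois poset is a chain. The table follows the computation of $\row(x_3)=x_0$. Each label in $\down(x_3)=\{1,3\}$ remains a downward label until it is flipped, and is an upward label from then on. The upward label $4$ disappears at the first step, which the local rule permits because $1\preceq4$.

\begin{figure}[htbp]
\centering
\raisebox{-0.5\height}{\begin{tikzpicture}[scale=0.9]
\node (x0) at (0,0) {$x_0$};
\node (x1) at (-1,1) {$x_1$};
\node (x2) at (0,2) {$x_2$};
\node (x3) at (1,3) {$x_3$};
\node (x4) at (0,4) {$x_4$};
\node (a) at (-2,2) {$j_4$};
\node (b) at (2,2) {$j_3$};
\draw[very thick] (x0) to node[below left] {\small$1$} (x1);
\draw[very thick] (x1) to node[below right] {\small$2$} (x2);
\draw[very thick] (x2) to node[above left] {\small$3$} (x3);
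\draw[very thick] (x3) to node[above right] {\small$4$} (x4);
\draw (x1) to node[below left] {\small$4$} (a);
\draw (a) to node[above left] {\small$2$} (x4);
\draw (x0) to node[below right] {\small$3$} (b);
\draw (b) to node[above right] {\small$1$} (x3);
\end{tikzpicture}}
\hspace{3em}
$\begin{array}{c|c|c|c}
t&y_t&\down(y_t)&\up(y_t)\\\hline
0&x_3&\{1,3\}&\{4\}\\
1&j_3&\{3\}&\{1\}\\
2&j_3&\{3\}&\{1\}\\
3&x_0&\emptyset&\{1,3\}\\
4&x_0&\emptyset&\{1,3\}
\end{array}$
\caption{A trim lattice with a left modular chain in bold, and the walk $y_t=\flip_t(y_{t-1})$ starting from $x_3$.}
\label{fig:example}
\end{figure}

\end{document}
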